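# Succinct Data Structures for Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice is a partial order in which any two elements have a greatest lower bound and a least upper bound. In the worst case, at least $(1-o(1))(n/2)^{3/2}$ bits are needed to store a lattice on $n$ elements. The best known data structure, due to Munro, Sandlund and Sinnamon, uses $O(n^{3/2}\log n)$ bits, and they asked whether the logarithmic factor can be removed.

We give a data structure that occupies $(1+o(1))(n/2)^{3/2}$ bits and tests the order between any two elements in polylogarithmic worst-case time. Its size is optimal, including the leading constant. It finds meets and joins in $n\log^{O(1)}n$ time and can be built in expected polynomial time.

The same method stores any graph without 4-cycles in the optimal $(\frac12+o(1))n^{3/2}$ bits, with adjacency queries in polylogarithmic time. The main idea is to use function inversion to decode a container argument locally.

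## 1 Introduction

In a lattice, any two elements $x$ and $y$ have a largest element below both, their *meet*, and a smallest element above both, their *join*. This condition is very restrictive. A general partial order on $n$ elements takes about $n^2/4$ bits to describe, whereas a lattice takes only $\Theta(n^{3/2})$. The lower bound is due to Klotz and Lucht [11] and the upper bound, with a larger constant, to Kleitman and Winston [9].

A data structure is *succinct* if it answers queries quickly and its size is within a factor $1+o(1)$ of the information-theoretic minimum. Succinct structures are known for arbitrary graphs [5] and arbitrary partial orders [14]. For lattices, even a constant factor has been out of reach.

Talamo and Vocca [17] were the first to study the problem. Munro, Sandlund and Sinnamon [15] found an error in that work and gave a structure with $O(n^{3/2}\log n)$ bits, constant-time order tests, and meets and joins in $O(n^{3/4})$ time. They left open whether $O(n^{3/2})$ bits suffice.

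The logarithm is not a matter of careless packing. The covering relation of a lattice can have $\Theta(n^{3/2})$ pairs, and a general dictionary for that many pairs needs $\Theta(\log n)$ bits for each. To spend less, a query must exploit the fact that two elements cannot both cover the same two elements.

Counting arguments exploit this fact through *containers* [10]. A small part of the relation rules out almost every pair, and only the surviving pairs are encoded. But a decoder finds the survivors by replaying a global process, so these encodings do not support fast queries.

The leading constant raises a second difficulty. Take the incidence graph of a projective plane, double every vertex, and replace each edge by any of the seven matchings of $K_{2,2}$. (Morris and Saxton [13] used blow-ups of this kind for 6-cycles.) The result has no 4-cycle, so it defines a lattice. These lattices carry about $0.351\,n^{3/2}$ bits, barely less than $(n/2)^{3/2}\approx0.354\,n^{3/2}$. Spending one bit on each possible edge would cost $0.5\,n^{3/2}$ bits. A succinct structure must therefore detect such local dependencies and encode them with almost no waste.

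## 2 Contributions

Our main result (Theorem 13) stores any lattice on $n$ elements in
$$(1+o(1))\,(n/2)^{3/2}$$
bits and decides whether $x\le y$ in $\log^{O(1)}n$ time. Queries are deterministic, and the elements keep their given labels. The space matches the classical lower bound (Proposition 2), so this answers the space question of [15] for order testing.

The saving has a price. The exponent in the query time is an absolute constant, but it is very large, and we have not tried to reduce it. Meets and joins take $n\log^{O(1)}n$ time, which is slower than in the larger structure of [15].

Our second result (Corollary 14) is a succinct adjacency structure for $C_4$-free graphs. The closest earlier work is Yang's recent theorem [18] that there are $2^{(1/2+o(1))n^{3/2}}$ such graphs. Our proof does not use that theorem. Any encoding implies a counting bound, but what we claim as new is the data structure: each query reads only polylogarithmically many bits of an optimal encoding.

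We use the block decomposition of [15, 17], the container idea [10, 16], and function inversion [6, 8]. Function inversion has been applied to other data structure problems, including 3SUM-Indexing [7] and compact graph representations [12]. Here it serves to certify that a pair is *absent*.

Section 3 fixes notation. Section 4 reduces order testing to adjacency testing in a nearly $C_4$-free graph. Section 5 builds a container for that graph in negligible space, and Section 6 encodes the graph inside the container. Two self-contained lemmas are proved in the appendices.

## 3 Preliminaries

We use a word RAM with $\Theta(\log n)$-bit words and assume that $n$ is sufficiently large. Throughout,
$$\ell=\lceil\log_2n\rceil,\qquad k=\ell^2\sqrt n,\qquad \lambda=\sqrt n/\ell^{c},\qquad c=200000 .$$
"Polylogarithmic" means $\ell^{O(1)}$ with an absolute constant in the exponent.

A set of pairs is *cheap* if it can be stored in $o(n^{3/2})$ bits with membership queries in polylogarithmic time. *Few* means $O(n^{3/2}/\ell^2)$. A set of few pairs is cheap, since it can be kept in a sorted list.

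For an element $x$ of a poset, let ${\downarrow}x=\{z:z\le x\}$ and ${\uparrow}x=\{z:z\ge x\}$. A *partial lattice* is a finite poset in which any two elements with a common lower bound have a meet $x\wedge y$. This condition is equivalent to its dual for joins. It is preserved under disjoint unions and under passing to order-convex subsets.

**Definition 1.** A graph on at most $n$ vertices is *nearly $C_4$-free* if

- its maximum degree is at most $k$, and
- for every ordered pair $(x,y)$ of adjacent vertices, at most $\lambda$ neighbours $m\ne y$ of $x$ have a common neighbour with $y$ other than $x$.

In such a graph, two distinct vertices have at most $\lambda+1$ common neighbours.

We include the standard lower bound [11] for completeness.

**Proposition 2.** Any representation of $n$-element lattices needs $(1-o(1))(n/2)^{3/2}$ bits in the worst case, even up to isomorphism.

*Proof.* Choose a prime $q=(1-o(1))\sqrt{n/2}$ with $2(q^2+q+1)+2\le n$. Select any subset of the incidences of the projective plane of order $q$, and put a point below a line when their incidence is selected. Add a top and a bottom, and pad with elements comparable only to these two. No two points lie below two common lines, so the result is a lattice. This gives at least $2^{q^3}/n!$ isomorphism classes. ∎

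We need two published results. The first is the order-testing structure of [15], which stores a partial lattice on $N$ elements in $O(N^{3/2})$ words and answers order queries in constant time. The second is function inversion.

**Theorem 3 (Fiat and Naor [6]).** For every constant $s$ there is a constant $s'$ with the following property. Given $f:[N]\to[N]$, one can compute in expected polynomial time an advice string of $O(N/\log^sN)$ bits. With this advice, a preimage of any value in the image of $f$ can be found in $O(\log^{s'}N)$ time, counting an evaluation of $f$ as one step.

This is the small-time end of their tradeoff $TS^3=\widetilde O(N^3)$. Keeping $O(\log N)$ independent copies of the advice makes it succeed on all values at once. A proposed preimage can be checked, so the advice also decides membership in the image.

Finally, we use the Chernoff bound in the following form. If $Z$ is a sum of independent $[0,1]$-valued variables, $\mathbb EZ\le M$ and $0\le\delta\le M$, then
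$$\Pr[\,|Z-\mathbb EZ|\ge\delta\,]\le2e^{-\delta^2/(3M)}.\tag{1}$$

## 4 From Lattices to Graphs

We show that, apart from $o(n^{3/2})$ bits, a lattice is described by one bipartite graph. The first step applies the block decomposition of [15] twice.

**Lemma 4.** Let $L$ be a partial lattice on $n$ elements. There is a partial lattice $P$ on at most $n$ elements, with all downsets and upsets of size at most $k$, for which the following holds. Using $o(n^{3/2})$ bits and constant time, any order query in $L$ can be answered or replaced by one order query in $P$.

*Proof.* While some remaining element has at least $k$ remaining elements in its downset, take a minimal such element $h_i$. Remove its remaining downset as a block $B_i$ with *header* $h_i$. The elements left at the end form a residual block. There are at most $n/k$ headers, so we can store every $y\wedge h_i$, or the fact that it does not exist, in $O(n^2\ell/k)=o(n^{3/2})$ bits.

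All blocks are convex. For $x\in B_i$, we have $x\le y$ exactly when $y\wedge h_i$ exists, lies in $B_i$, and is at least $x$. This comparison is immediate if either element is $h_i$. If $x$ is in the residual block, then $x\le y$ forces $y$ to be there too.

Thus queries reduce to the disjoint union of the blocks with their headers removed. This is a partial lattice whose downsets have fewer than $k$ elements. Applying the dual construction to it bounds the upsets without enlarging any downset. ∎

For the rest of this section we work in $P$. Put $\rho=\ell^{c+7}$. Call $z$ *low* if $|{\downarrow}z|\le\rho$ and *high* if $|{\uparrow}z|\le\rho$. For $x\le y$, define
$$Z(x,y)=\{m\ge x:\ y\wedge m\text{ is not low}\}.$$

Choose each element as a *pivot* independently with probability $4\ell/\lambda$. With high probability:

- there are $O(\ell^{c+1}\sqrt n)$ pivots;
- every upset contains $O(\ell^{c+3})$ pivots;
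- every set $Z(x,y)$ with more than $\lambda$ elements contains a pivot.

Fix such a choice.

### Information Stored

**(S1)** Call a query $(x,y)$ *exceptional* if $|{\uparrow}x|\le\lambda$, or ${\uparrow}x$ contains more than $\rho\ell^4$ low elements, or one of the two dual conditions holds for $y$. We mark the elements that satisfy these conditions and list all exceptional pairs with $x\le y$. For each $x$ satisfying neither of its conditions, we store a list $\mathrm{Lo}(x)$ of $x$ and the low elements above it. Dually, $\mathrm{Hi}(y)$ lists $y$ and the high elements below it.

**(S2)** For each element, we list the pivots in its upset. For each pivot $h$, we store the order-testing structure of [15] for ${\downarrow}h$, with a sorted list of its elements. We also store $y\wedge h$ for every $y$ such that this meet exists and is not low.

A pair $(x,y)$ *passes the meet test* if, for some pivot $h\ge x$, the meet $y\wedge h$ is stored and is at least $x$. Passing implies $x\le y$. Conversely, every pair $x\le y$ with $|Z(x,y)|>\lambda$ passes.

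**(S3)** We store the dual of (S2), which defines the *join test*.

The remaining information is a graph $G$. It has an edge $ab$ whenever $a<b$ and

- $a$ is the only low element of the interval $[a,b]$,
- $b$ is the only high element of $[a,b]$, and
- $(a,b)$ passes neither test.

**Lemma 5.** The graph $G$ is bipartite and nearly $C_4$-free.

*Proof.* Each edge has exactly one low endpoint, namely its lower one. So $G$ is bipartite and its degrees are at most $k$.

Let $ab$ be an edge with $a<b$. Suppose that $m\ne b$ is a neighbour of $a$ and that $m$ and $b$ have a common neighbour $a'\ne a$. Then $a,a'\le b\wedge m$. If $b\wedge m=a$, then $a$ is a second low element of $[a',b]$, which is impossible. Hence $a<b\wedge m\le b$, so $b\wedge m$ is not low and $m\in Z(a,b)$. Since $(a,b)$ fails the meet test, there are at most $\lambda$ such $m$. The condition at the other endpoint follows dually. ∎

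### Testing Whether $x\le y$

An exceptional query is looked up in (S1). Otherwise, we answer yes if some $a\in\mathrm{Lo}(x)$ and $b\in\mathrm{Hi}(y)$ satisfy one of the following:

1. $a=b$;
2. $(a,b)$ passes the meet test or the join test;
3. $a$ is low and $ab$ is an edge of $G$.

**Proposition 6.** This method is correct. It takes polylogarithmic time and makes polylogarithmically many adjacency queries to $G$.

*Proof.* All lists that are scanned have polylogarithmic length. Each of the three conditions implies $x\le a\le b\le y$.

Conversely, let $x\le y$ be a query that is not exceptional. If $x$ is not low, then $Z(x,y)={\uparrow}x$ has more than $\lambda$ elements, so $(x,y)$ passes the meet test. Dually, if $y$ is not high, then $(x,y)$ passes the join test.

Otherwise, take a maximal low element $a$ of $[x,y]$ and then a minimal high element $b$ of $[a,y]$. If $a\ne b$ and $(a,b)$ passes neither test, then $ab$ is an edge of $G$ by definition. ∎

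### Space Complexity

There are at most $n\rho$ pairs $x\le a$ with $a$ low. So at most $n/\ell^4$ upsets contain more than $\rho\ell^4$ low elements. Thus (S1) lists at most $2(n\lambda+nk/\ell^4)$ exceptional pairs, which is few.

For a pivot $h$,
$$\sum_y|{\downarrow}y\cap{\downarrow}h|=\sum_{x\le h}|{\uparrow}x|\le k^2 .$$
Hence at most $k^2/\rho$ meets are stored for $h$, and $O(\ell^{c+1}\sqrt n\,k^2/\rho)=O(n^{3/2}/\ell^2)$ are stored in all. The structures on the sets ${\downarrow}h$ take $n^{5/4}\ell^{O(1)}$ bits, and the other lists take $n\ell^{O(1)}$ bits. Therefore (S1)–(S3) occupy $o(n^{3/2})$ bits.

## 5 Containers

From now on, $G$ is any nearly $C_4$-free graph on a set $V$ of $n$ vertices. We add isolated vertices if necessary.

A *family* $B$ assigns a set $B_y\subseteq V$ to each $y\in V$, and we identify it with the set of pairs $(x,y)$ with $x\in B_y$. The *degree* $\deg_B(x)$ is the number of $y$ with $x\in B_y$. A graph is viewed as the family of its neighbourhoods. A family *covers* $G$ if it contains all but few of the pairs of $G$.

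### Intuition for Containers

Think of $G$ as a projective plane. Sample lines so that every point lies on polylogarithmically many of them. For each line $y$, store a small fraction $S_y$ of its points. If a sampled line other than $y$ passes through $x$ and through a different point of $S_y$, then $x$ is not on $y$. This rules out nearly every non-incidence.

We cannot afford a dictionary of the sampled lines that meet $S_y$. However, these lines form the image of an easily evaluated function: "take the $i$th point of $S_y$, then the $j$th sampled line through it". Theorem 3 tests membership in this image in much less space than a dictionary would need.

We apply this filter twice. The first pass samples neighbourhoods of $G$. The second samples the sets produced by the first pass, which forces the container itself to be almost free of 4-cycles, apart from those caused by "twins".

### The Filter

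We start with a container lemma in which a vertex is excluded only by belonging to, or being adjacent to, a small set. Write $N[S]$ for the set $S$ together with its neighbours.

**Lemma 7.** Let $\Gamma$ be a graph on at most $n$ vertices and $I$ an independent set of size at most $k$. There is a set $S$ such that $U=V(\Gamma)\setminus N[S]$ satisfies
$$|S|+|I\setminus U|=O(\sqrt n/\ell^2),$$
and $\Gamma[U]$ has maximum degree at most $\ell^8|U|/\sqrt n$.

*Proof.* Consider the vertices with more than $\ell^5$ neighbours in $I$. For any set of them, some member of $I$ is adjacent to at least an $\ell^5/k$ fraction of the set. So a greedily chosen $S\subseteq I$ of size $O(k/\ell^4)$ dominates them all. At this point $N[S]\cap I=S$.

Next, while $\Gamma[U]$ has a vertex of degree greater than $\ell^8|U|/\sqrt n$, add that vertex to $S$ and update $U$. Each step multiplies $|U|$ by at most $1-\ell^8/\sqrt n$, so there are $O(\sqrt n/\ell^7)$ steps. Each step removes at most $\ell^5+1$ members of $I$, because its vertex survived the first phase. ∎

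A *clash* of a family $B$ is a triple $(m,x,y)$ with $x\in B_m\cap G_y$ and $|B_m\cap G_y|\ge2$. For a graph $J$ with vertex set $U\subseteq V$, define its *defect*
$$\operatorname{def}_B(J)=\sum_{m\,:\,B_m\cap U\text{ is not a clique of }J}|B_m\cap U| .$$
Sets of size at most one count as cliques.

The filter takes three inputs:

- a constant $b\ge11$;
- a family $B$ with degrees at most $\ell^b\sqrt n$ and at most $n^2/\ell^{7b+2}$ clashes;
- a cheap family $A^0$ that covers $G$.

It proceeds as follows.

1. Put each vertex in a set $H$ independently with probability $\pi=\ell^{7b}/\sqrt n$. Let $H(x)=\{h\in H:x\in B_h\}$.
2. Let $\Gamma$ be the graph on $V$ that joins distinct $x$ and $x'$ when $H(x)\cap H(x')\ne\emptyset$.
3. For each $y$, let $I_y$ consist of the members of $G_y\cap A^0_y$ with no $\Gamma$-neighbour in $G_y$. Apply Lemma 7 to $\Gamma[A^0_y]$ and $I_y$ to obtain $S_y$.
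4. Output $A_y=A^0_y\setminus N[S_y]$ and $J_y=\Gamma[A_y]$.

**Lemma 8.** With probability at least $2/3$, both of the following hold.

1. The family $A$ is cheap and covers $G$.
2. For every $y$ with $|A_y|\le8k$, the graph $J_y$ has maximum degree less than $\ell^{11}$, and $\operatorname{def}_B(J_y)\le n/\ell^b$.

*Proof.* If $x\in G_y$ has a $\Gamma$-neighbour in $G_y$, then $(h,x,y)$ is a clash for some $h\in H$. The expected number of such pairs $(x,y)$ is at most $\pi n^2/\ell^{7b+2}=n^{3/2}/\ell^2$. With probability at least $3/4$ there are at most four times that many. Lemma 7 loses few further pairs, so $A$ covers $G$.

With high probability, $|H|\le2\pi n$ and every $H(x)$ has polylogarithmic size. Store all the lists $H(x)$ and $S_y$, using $O(n^{3/2}/\ell)$ bits.

Let $f_y(i,j)$ be the $j$th member of $H(x)$, where $x$ is the $i$th member of $S_y$. Give $f_y$ a dummy value where this is undefined. After numbering $H$ and padding, $f_y$ maps a set of size $\sqrt n\,\ell^{O(1)}$ to itself, and it can be evaluated from the stored lists. By Theorem 3, $O(\sqrt n/\ell)$ bits suffice to test membership in its image in polylogarithmic time.

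Now $x\in A_y$ exactly when $x\in A^0_y\setminus S_y$ and no member of $H(x)$ lies in the image of $f_y$. So $A$ is cheap.

For the second claim, Lemma 7 bounds the degree by $8\ell^{10}<\ell^{11}$. To bound the defect we use a union bound over all possible graphs, as in Occam's razor [3].

Put $K=\ell^b\sqrt n$ and $T=\ell^b$. There are at most $(n+1)^{KT}$ graphs $J$ with vertex set $U\subseteq V$, $|U|\le K$, and maximum degree less than $T$. For such a graph, let $z_m=|B_m\cap U|$ if $B_m\cap U$ is a clique of $J$, and let $z_m=0$ otherwise. Then $0\le z_m\le T$. By (1), applied with $M=\pi n$, the inequality
$$\sum_{h\in H}z_h\le\pi\sum_mz_m+\frac{\pi n}{2\ell^b}\tag{2}$$
fails with probability at most $2\exp(-\ell^{3b}\sqrt n/12)$. So with high probability it holds for all such $J$ at once.

Similarly, applying (1) with $M=\pi K$ shows that with high probability every $x$ satisfies
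$$|H(x)|\ge\pi\deg_B(x)-\frac{\pi n}{2\ell^bK}.\tag{3}$$

For $J=J_y$, each set $B_h\cap U$ with $h\in H$ is a clique by the definition of $\Gamma$. Hence the left side of (2) equals $\sum_{x\in U}|H(x)|$. Combining (2) and (3) gives
$$\operatorname{def}_B(J_y)=\sum_{x\in U}\deg_B(x)-\sum_mz_m\le n/\ell^b.\qquad∎$$

### The First Pass

Run the filter with $b=80$ and $B=G$. This is allowed because $G$ has at most $nk(\lambda+1)\le n^2/\ell^{562}$ clashes. Let every $A^0_y$ be the set $V_0$ of vertices of degree at least $\sqrt n/\ell^2$. This family is cheap and covers $G$. Call the outputs $A'_y$ and $J'_y$.

We claim that we may assume $|A'_y|\le8k$ for all $y$. With high probability,

- $|H|\le2\pi n$;
- $|H(x)|\ge t:=\pi\sqrt n/(2\ell^2)$ for all $x\in V_0$;
- $|H(x)\cap H(x')|\le\ell$ for all $x\ne x'$, since the expected size is at most $\pi(\lambda+1)\le1$.

Fix an $H$ that satisfies these conditions and Lemma 8. For a given $y$, let $n_h=|G_h\cap A'_y|$ and $N=\sum_{h\in H}n_h\ge t|A'_y|$. The Cauchy–Schwarz inequality and the degree bound of Lemma 7 give
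$$\frac{N^2}{|H|}-N\le\sum_{h\in H}n_h(n_h-1)\le\frac{\ell^9|A'_y|^2}{\sqrt n}\le\frac{\ell^9N^2}{t^2\sqrt n}\le\frac{N^2}{2|H|}.$$
Thus $N\le2|H|$ and $|A'_y|\le2|H|/t\le8k$, as claimed.

Next we count the clashes $(m,x,y)$ of $A'$ for a fixed $m$. Those for which $A'_m\cap G_y$ is not a clique of $J'_m$ number $\operatorname{def}_G(J'_m)\le n/\ell^{80}$. In every other clash, $y$ is a common $G$-neighbour of $x$ and one of the $J'_m$-neighbours of $x$. There are at most $8k\ell^{11}(\lambda+1)$ of these. Summing over $m$, the family $A'$ has at most $n^2/\ell^{79}$ clashes.

At most $8n/\ell^9$ vertices have $A'$-degree greater than $\ell^{11}\sqrt n$. Delete them from all the sets $A'_y$. Each has $G$-degree at most $k$, so $A'$ still covers $G$. It remains cheap and gains no clashes.

### The Second Pass

We may now run the filter with $b=11$ and $B=A^0=A'$. Fix outputs $A''_y$ and $J''_y$ that satisfy Lemma 8. Since $A''_y\subseteq A'_y$, its second conclusion applies to every $y$.

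**Proposition 9.** There are graphs $A$ and $W$ on $V$ with the following properties.

1. $A$ is cheap, covers $G$, and has maximum degree at most $8k$. If $G$ is bipartite, then $A$ has the same bipartition.
2. $W$ has maximum degree at most $\ell^{43}$.
3. There are only $O(n^2/\ell)$ triples $(m,x,y)$ such that $x\in A_m\cap A_y$ and $A_m\cap A_y$ is not a clique of $W$.

*Proof.* Join distinct $x$ and $y$ in $A$ when $x\in A''_y$ and $y\in A''_x$. In the bipartite case, also require that they lie on opposite sides. This gives property 1.

The graphs $J''_y$ have at most $4\ell^{13}n^{3/2}$ edges in total. Call two vertices *twins* if they are adjacent in at least $\sqrt n/\ell^{25}$ of these graphs, and let $W$ be the graph of twins. It has at most $4\ell^{38}n$ edges.

Consider a triple counted in property 3. If $A_m\cap A_y$ is not a clique of $J''_y$, then neither is its superset $A'_m\cap A''_y$. By the defect bound, there are at most $n^2/\ell^{11}$ such triples. The same holds with $m$ and $y$ exchanged.

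In the remaining case, $A_m\cap A_y$ is a clique of both $J''_m$ and $J''_y$, so it has at most $\ell^{11}$ elements. Moreover, the two graphs share an edge whose ends are not twins. The number of pairs $(m,y)$ with such a shared edge is at most
$$4\ell^{13}n^{3/2}\cdot\sqrt n/\ell^{25}=4n^2/\ell^{12}.$$
These pairs account for at most $4n^2/\ell$ triples, which proves property 3.

At most $8n/\ell^5$ vertices have more than $\ell^{43}$ twins. Delete all edges of $A$ and $W$ at these vertices. This loses few edges of $G$, preserves properties 1 and 3, and gives property 2. ∎

## 6 A Succinct Data Structure

It remains to record which edges of $A$ belong to $G$. We assign each edge $e$ a probability $p_e$ that a query can compute. The *cost* of $e$ is $\log_2(1/p_e)$ if $e$ is present and $\log_2(1/(1-p_e))$ if it is absent. The following lemma, proved in Appendix B, turns cost into space.

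**Lemma 10.** Suppose that each of at most $n^{3/2}\ell^{O(1)}$ keys $e\in[n^2]$ has a bit and a probability $p_e$ with $\min(p_e,1-p_e)\ge\ell^{-O(1)}$. Suppose that the total cost is $C=O(n^{3/2})$. Then there is a structure of $C+o(n^{3/2})$ bits that, given a key $e$ and $p_e$, returns the bit of $e$ in polylogarithmic time. It can be built in expected polynomial time.

We also need a bound on the number $M(F)$ of matchings of a graph $F$, including the empty matching. It is proved in Appendix A.

**Lemma 11.** Every simple graph $F$ satisfies $\log_2M(F)\le\frac12\sum_v\sqrt{\deg v}$.

### Weights

Put $R=2048$. Call two distinct vertices *close* if their distance in $W$ is at most $2R+1$. There are at most $2n\ell^{43(2R+1)}$ close pairs, and each has at most $\lambda+1$ common neighbours in $G$. Since $c\ge43(2R+1)+2$, few edges of $G$ lie on a path of length two between close vertices.

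Remove these edges from $G$, together with the edges outside $A$, and call the result $G'$. Then $G'\subseteq A$, no neighbourhood $G'_y$ contains two close vertices, and $G\setminus G'$ has few edges.

For each $y$, call a component of $W[A_y]$ *small* if it has fewer than $R$ vertices, and *large* otherwise. For $x$ in a large component, put
$$\alpha(x,y)=\max\{R,\ 1+\deg_{W[A_y]}(x)\}.$$
We will charge all costs to the quantity
$$\Sigma=\sum_y\Bigg(\sum_{Q\text{ small}}\sqrt{|Q|}\;+\;\frac12\sum_{x}\frac1{\sqrt{\alpha(x,y)}}\;+\;\frac12\sum_{x\in G'_y}\sqrt{\alpha(x,y)}\Bigg).\tag{4}$$
Here $Q$ ranges over the small components of $W[A_y]$, and both sums over $x$ are restricted to its large components.

**Lemma 12.** We have $\Sigma\le(1+o(1))n^{3/2}$. If $G$ is bipartite, then $\Sigma\le(2+o(1))(n/2)^{3/2}$.

*Proof.* We define weights $w(x,y)\ge0$ for $x\in A_y$ that sum to $\Sigma$ and satisfy
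$$\sum_{x\in K}w(x,y)^2\le1\quad\text{for every clique $K$ of }W[A_y].\tag{5}$$

On a small component $Q$, let $w(x,y)=|Q|^{-1/2}$. On the large components, take the average of the two weightings below. Each satisfies (5), so their average does too.

The first weighting is $\alpha(x,y)^{-1/2}$. It satisfies (5) because $\alpha(x,y)\ge|K|$ for all $x\in K$.

For the second, consider each $x\in G'_y$ in a large component. Choose a set $U_x$ of $\alpha(x,y)$ vertices of that component, all within distance $R$ of $x$. Either the closed neighbourhood of $x$ or a connected set of $R$ vertices containing $x$ will do. Give the members of $U_x$ weight $|U_x|^{-1/2}$, and give weight zero to vertices in none of these sets. No two members of $G'_y$ are close, so the sets $U_x$ are disjoint and no edge of $W$ joins two of them. A clique therefore meets at most one of them, and (5) holds.

The weights sum to (4). Let $s_x=\sum_{y\in A_x}w(x,y)$. Then
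$$\sum_xs_x^2=\sum_{m,y}\ \sum_{x\in A_m\cap A_y}w(x,m)\,w(x,y).$$
If $A_m\cap A_y$ is a clique of $W$, the inner sum is at most $1$ by (5) and Cauchy–Schwarz. All weights are at most $1$, so the other pairs contribute $O(n^2/\ell)$ by Proposition 9. Hence $\sum_xs_x^2\le(1+o(1))n^2$, and $\Sigma=\sum_xs_x\le(1+o(1))n^{3/2}$.

If $G$ has sides $X$ and $Y$, the same argument gives $\sum_{x\in X}s_x^2\le|Y|^2+o(n^2)$, and likewise with the sides exchanged. Therefore
$$\Sigma\le\sqrt{|X||Y|}\,\big(\sqrt{|X|}+\sqrt{|Y|}\big)+o(n^{3/2})\le2(n/2)^{3/2}+o(n^{3/2}).\qquad∎$$

We now assign probabilities so that encoding $G'$ costs at most $\Sigma/2+o(n^{3/2})$.

### Large Edges

An edge $xy$ of $A$ is *large* if $x$ lies in a large component of $W[A_y]$, or $y$ lies in a large component of $W[A_x]$. Name the endpoints so that the first condition holds, breaking ties by label. Set $p_{xy}=1/\alpha$, where $\alpha=\alpha(x,y)\ge2048$.

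If the edge is in $G'$, it costs $\log_2\alpha\le\frac14\sqrt\alpha$. Otherwise it costs at most $2/\alpha\le\frac14\alpha^{-1/2}$. So the large edges cost at most half of the last two terms of (4).

### Small Edges

The other edges of $A$ are *small*. We arrange them into a graph $F$ whose vertices are the pairs $(y,Q)$, where $Q$ is a small component of $W[A_y]$. The small edge $xy$ joins $(y,Q)$ to $(x,Q')$, where $x\in Q$ and $y\in Q'$.

The graph $F$ is simple, and $(y,Q)$ has degree at most $|Q|<R$. In particular, $F$ has at most $\sqrt R\,\Sigma=O(n^{3/2})$ edges. By Lemma 11, $\log_2M(F)$ is at most half of the first term of (4).

Any two vertices of a small component are close, so the small edges of $G'$ form a *matching* in $F$. It suffices to encode this matching at cost $\log_2M(F)+o(n^{3/2})$. We use correlation decay for matchings, following Bayati et al. [1].

For a subgraph $E$ of $F$, put $\phi_E(v)=M(E-v)/M(E)$. Then
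$$\phi_E(v)=\Big(1+\sum_{u:\,uv\in E}\phi_{E-v}(u)\Big)^{-1}\in[1/R,1].$$
In logarithmic coordinates, this recurrence multiplies the maximum error by at most $1-1/R$, because the sum is at most $R-1$. Cutting it off at depth $r$ with the value $1$ therefore determines $\ln\phi_E(v)$ to within $(1-1/R)^r\ln R$.

The fraction of matchings of $E$ that contain an edge $uv$ is
$$\phi_E(u)\,\phi_{E-u}(v)\in[R^{-2},1/2].$$
Let $\tilde p_E(uv)$ be the estimate of this fraction from the truncated recurrence. As $r\to\infty$, both $\tilde p_E$ and $1-\tilde p_E$ are correct to within a factor $1+o(1)$, uniformly. The estimate depends only on edges within distance $r$ of $uv$ in the line graph.

Call two edges *near* if their distance in the line graph of $F$ is at most $r+1$. Each edge has at most $D=(2R)^{r+2}$ near edges. Let $r$ tend to infinity so slowly that $D^{D^2+2}\le\ell$.

Colour the edges with $1,\dots,D^2$ using a pairwise independent hash function. Then give colour $0$ to every edge whose hash value equals that of another near edge. We can choose the function so that at most a $2/D$ fraction of the edges receive colour $0$. Order the edges by colour, breaking ties by label, and assign probabilities as follows.

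- An edge of colour $0$ has $p_e=1/2$. These edges cost $o(n^{3/2})$ in total.
- For any other edge $e$, form $F_e$ from $F$ by deleting all earlier edges and all edges that touch an earlier edge of the matching. If $e\notin F_e$, then $e$ is not in the matching and no bit is stored for it. Otherwise, $p_e=\tilde p_{F_e}(e)$.

Let $F_0$ be the subgraph left after the edges of colour $0$ have been processed. With exact fractions in place of the estimates, the costs of the later edges would telescope to $\log_2M(F_0)\le\log_2M(F)$. The estimates add $o(1)$ per edge, and hence $o(n^{3/2})$ in total.

### Information Stored

**(S4)** We store the structure for $A$, the adjacency lists of $W$, and the colouring hash function.

**(S5)** We store a sorted list of the edges of $G\setminus G'$.

**(S6)** We store the structure of Lemma 10 for all edges that were assigned a probability. The bit of an edge says whether it lies in $G'$.

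Items (S4) and (S5) take $o(n^{3/2})$ bits, and (S6) takes $\Sigma/2+o(n^{3/2})$ bits.

### Testing Adjacency

To test a pair $e=xy$, proceed as follows.

1. If $e$ is listed in (S5), answer yes. Otherwise, if $e\notin A$, answer no.
2. If $e$ is large or has colour $0$, compute $p_e$ and retrieve its bit from (S6).
3. Otherwise, recursively decide which earlier edges near $e$ lie in $G'$. This determines whether $e\in F_e$. If not, answer no. If so, it also determines $p_e$, and we retrieve the bit from (S6).

### Time Analysis

A component of $W[A_y]$ can be explored until it is exhausted or $R$ vertices are found, using $O(\ell^{43})$ membership queries to $A$. So in polylogarithmic time we can classify an edge, compute $\alpha$, list the neighbours of an edge in $F$, and compute a colour.

In step 3, every earlier edge near $e$ has a strictly smaller colour. The recursion has depth at most $D^2$ and branching at most $D$, so it makes at most $\ell$ calls. An adjacency query therefore takes polylogarithmic time.

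### Preprocessing

Each random choice in the construction succeeds with constant probability, and the properties that we use can be checked in polynomial time. In Lemma 8, only the defects of the graphs actually produced need to be checked. All other steps take expected polynomial time.

Applying this structure to the bipartite graph of Section 4, and using Proposition 6 and Lemma 12, gives the main result.

**Theorem 13.** Every lattice or partial lattice on $n$ elements can be stored in $(1+o(1))(n/2)^{3/2}$ bits so that order queries take $\log^{O(1)}n$ worst-case time, and meets and joins take $n\log^{O(1)}n$ time. The structure can be built in expected polynomial time. Its size is optimal up to the factor $1+o(1)$.

*Proof.* Optimality is Proposition 2, so only meets and joins remain. To find $x\wedge y$, scan all elements while keeping a current common lower bound. Replace it whenever a common lower bound above it is found. If the meet exists, it becomes the current element when it is scanned and is never replaced. This uses $O(n)$ order queries. Joins are found dually. ∎

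**Corollary 14.** Every $C_4$-free graph on $n$ vertices can be stored in $(\frac12+o(1))n^{3/2}$ bits with adjacency queries in $\log^{O(1)}n$ time. This size is optimal up to the factor $1+o(1)$.

*Proof.* The degrees satisfy $\sum_vd_v(d_v-1)\le n^2$, so at most $n^2/(k-1)$ edges meet vertices of degree greater than $k$. These edges are few, and we list them. The rest of the graph is nearly $C_4$-free, and the first bound of Lemma 12 gives the space.

For the lower bound, take all subgraphs of a $C_4$-free graph with $(\frac12-o(1))n^{3/2}$ edges [4]. ∎

## 7 Conclusions

A lattice can be compressed to its information-theoretic size, up to lower-order terms, without giving up polylogarithmic order queries. All but $o(n^{3/2})$ bits of the representation describe a single bipartite graph inside a container.

Two questions remain. The first is whether order queries can take constant time with $O(n^{3/2})$ bits. The second is whether meets and joins can take $O(n^{1-\delta})$ time, for some $\delta>0$, in that space. Our container is defined by excluding pairs, so it is easy to test membership in it, but we do not know how to list its members quickly.

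## A Counting Matchings

We prove Lemma 11. Put
$$g(d)=2^{\sqrt d/2},\qquad\kappa(d)=\frac{g(d-1)}{g(d)},\qquad\Phi(F)=\prod_vg(\deg v).$$
The function $\kappa$ is increasing and less than $1$. We show that $M(F)\le\Phi(F)$ by induction on the number of edges. Both sides multiply over components, so we may assume that $F$ is connected and has an edge.

**Maximum degree at most 2.** Write $\gamma=g(2)=1.6325\ldots$, so that $\gamma^2>\gamma+1$. A path with $j$ edges has $\Phi=2\gamma^{j-1}$, and a cycle with $j$ edges has $\Phi=\gamma^j$. In both families the number of matchings obeys the Fibonacci recurrence, so it suffices to check two initial values. For paths these are $2\le2$ and $3\le2\gamma$. For cycles they are $4\le\gamma^3$ and $7\le\gamma^4=7.10\ldots$.

**Maximum degree $a\ge3$.** Choose a vertex $u$ of degree $a$ and a neighbour $v$ of $u$ whose degree $b$ is as large as possible. We use the identity
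$$M(F)=M(F-uv)+M(F-u-v).$$
Deleting the edge $uv$ multiplies $\Phi$ by $\kappa(a)\kappa(b)$. When $u$ and $v$ are deleted, each other edge at $u$ lowers a degree that is at most $b$, and each other edge at $v$ lowers a degree that is at most $a$. By induction,
$$\frac{M(F)}{\Phi(F)}\le\theta(a,b):=\kappa(a)\kappa(b)+\frac{\kappa(b)^{a-1}\kappa(a)^{b-1}}{g(a)g(b)}.$$

*Case 1: $b\ne2$.* Since $b\le a$, the numerator is at most $\kappa(a)^{a-1}\kappa(b)^{b-1}$. Cauchy–Schwarz then gives $\theta(a,b)^2\le\theta(a,a)\,\theta(b,b)$. We have $\theta(1,1)=1$, so it remains to show that $\theta(d,d)\le1$ for $d\ge3$.

Put $z=\sqrt d-\sqrt{d-1}<0.318$. Then $(d-1)z+\sqrt d=3/(4z)+z^3/4$, so
$$\theta(d,d)\le2^{-z}+2^{-3/(4z)}.$$
At $z=0.318$ the right side is less than $0.998$. On $(0,0.318]$, the function $2^{-3/(4z)}/z$ is increasing and $(1-2^{-z})/z$ is decreasing. So the right side is at most $1$ on the whole interval.

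*Case 2: $b=2$ and $a\ge4$.* Direct evaluation gives $\theta(4,2)<0.98$ and $\theta(5,2)<0.95$. For $a\ge6$,
$$\theta(a,2)\le\kappa(2)+\frac{\kappa(2)^5}{g(6)g(2)}<0.867+0.128<1.$$

*Case 3: $b=2$ and $a=3$.* The two terms of $\theta(3,2)$ are less than $0.776$ and $0.226$. Let $w$ be the other neighbour of $v$.

If $\deg w\le2$, the second term improves to $\kappa(2)^3/(g(3)g(2))<0.219$, and the sum is less than $1$.

If $\deg w=3$, expand $M(F-uv)$ once more along the edge $vw$. By induction,
$$\frac{M(F-uv)}{\Phi(F-uv)}\le\kappa(1)\kappa(3)+\frac{\kappa(3)^2}{g(1)g(3)}<0.945.$$
Hence $M(F)/\Phi(F)<0.776\cdot0.945+0.226<1$. ∎

## B Storing Biased Bits

We prove Lemma 10. The method is to search for a good hash seed for each bucket of keys, as is done in perfect hashing [2].

Round each $p_e$ to a multiple of $2^{-10\ell}$. This changes the total cost by $o(1)$. Each key costs $O(\log\ell)$.

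Choose a polylogarithmic $\nu$ such that there are at most $\nu n^{3/2}/\ell^2$ keys. Cut the sorted keys greedily into groups, each with at most $\nu$ keys and cost at most $\ell^{3/2}$. This makes $O(n^{3/2}/\ell^{3/2})$ groups.

Split each group into $\lceil\sqrt\ell\rceil$ buckets with its own pairwise independent hash function. The cost of a bucket has mean at most $\ell$ and variance $O(\ell\log\ell)$. By Chebyshev's inequality and a union bound, the function can be chosen so that every bucket of the group costs at most $2\ell$. For each group, store its first key, its hash function and a pointer to its data. This takes $O(n^{3/2}/\sqrt\ell)$ bits.

Let $h(i,e)$, for $1\le i\le2^{5\ell}$, be $2\nu$-wise independent and uniform on the multiples of $2^{-10\ell}$ in $[0,1)$. A random polynomial over $\mathrm{GF}(2^{10\ell})$ gives such a function with polylogarithmic size and evaluation time. Say that a seed $i$ *fits* a bucket if, for each key $e$ in it, $h(i,e)<p_e$ holds exactly when the bit of $e$ is $1$.

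A seed fits a bucket of cost $\beta$ with probability $2^{-\beta}$, and these events are pairwise independent over the seeds. By Chebyshev's inequality, none of the first $N$ seeds fits with probability at most $2^\beta/N$. So with high probability every bucket has a fitting seed. Moreover, the expected amount by which the length of the first fitting seed exceeds $\beta$ is $O(1)$.

There are $O(n^{3/2}/\ell)$ buckets. By Markov's inequality, with constant probability their first fitting seeds have total length at most $C+O(n^{3/2}/\ell)$. Store $h$, and store each seed with an $O(\log\ell)$-bit length field. The total is $C+o(n^{3/2})$ bits, and exhaustive search finds the seeds in polynomial time.

A query locates its group by binary search, scans the seeds of that group to find the seed $i$ of its bucket, and compares $h(i,e)$ with $p_e$. ∎
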